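# A short proof that the non-commutative Prymian has no commutative deformation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abuaf showed that the Prymian of Markushevich and Tikhomirov has a categorical crepant resolution which is hyper-Kähler, has Hochschild numbers 1, 16, 206, 16, 1, and has no commutative small deformation. We give a simpler proof, in which the deformation theory of hyper-Kähler categories is replaced by one isotropic cohomology class. The argument applies to all deformations, small or not.

## 1 Introduction

### 1.1 Background

Markushevich and Tikhomirov [MT07] constructed symplectic fourfolds $\mathcal P^{2m}$ with 28 singular points and no crepant resolution. Kuznetsov's categorical resolutions [Kuz08] provide a substitute, which is the main example in Abuaf's theory of hyper-Kähler categories [Abu15]. We prove the following. Varieties are complex and equivalences are exact and $\mathbb C$-linear.

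**Theorem 1.1.1.** *For every $m$, the Prymian $\mathcal P^{2m}$ has a categorical strongly crepant resolution $\mathcal A$ such that:*

1. *$\mathcal A$ is a compact hyper-Kähler category of dimension 4;*
2. *its non-zero Hochschild cohomology numbers are $\mathrm{hh}^0=\mathrm{hh}^8=1$, $\mathrm{hh}^2=\mathrm{hh}^6=16$ and $\mathrm{hh}^4=206$;*
3. *no fibre of a smooth deformation of $\mathcal A$ is equivalent to the derived category of a projective variety.*

This is the main result of [Abu15, §5.2], with one improvement. There, assertion 3 is obtained only near the central fibre, or under three additional hypotheses on all fibres. The unconditional statement is left as an expectation. We do not discuss the independent examples of [Abu15, §4].

### 1.2 Overview of the paper

Most of the work in [Abu15] goes into assertion 3. Containing the structure sheaf, containing a general skyscraper sheaf, and being hyper-Kähler are each shown to be open conditions. Hochschild numbers are shown to be constant by semicontinuity. A comparison theorem for homological units under fully faithful functors then shows that a commutative fibre is a hyper-Kähler manifold, and Guan's theorem gives a contradiction.

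Of these steps we keep only Guan's theorem. The cohomology of the deformed categories is a local system, which always contains a non-zero class of type $(4,2)$. This class is isotropic for degree reasons, and that forces a commutative fibre to carry a holomorphic 2-form. The dimension of such a fibre is bounded by a short general result of Olander [Ola21].

The idea of confronting the Euler form with the Hodge–Riemann relations is not new. It appears for algebraic classes in [Abu15, Abu17]. The closest work is [Abu26], which refines an observation reported by Antieau and shows that the signatures on the Hochschild diagonals are preserved by derived equivalences of varieties. Here we deal with semi-orthogonal components in a family, and no signature has to be computed.

Section 2 recalls the definitions and Section 3 proves the theorem. The resolution is Kuznetsov's, as in [Abu15], and we check its properties directly. Both proofs need the Betti numbers of the Prymian. The appendix of [Abu15] quotes them from Menet for $\mathcal P^0\simeq\mathcal P^4$. Our appendix computes them, and also covers $\mathcal P^2$, which [MT07] does not identify with $\mathcal P^0$.

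## 2 Crepant resolutions and hyper-Kähler categories

### 2.1 Definitions

Let $Z$ be a projective variety with Gorenstein rational singularities, and let $r:X\to Z$ be a projective resolution. All functors are derived. An admissible subcategory $\mathcal T\subset \mathrm D^b(X)$ is a *strongly crepant resolution* of $Z$ if it contains $r^*\mathrm{Perf}(Z)$, is stable under tensor product with it, and there are functorial isomorphisms
$$r_*\mathcal Hom(G,F)\simeq \mathcal Hom\big(r_*\mathcal Hom(F,G),\mathcal O_Z\big),\qquad F,G\in\mathcal T.\tag{1}$$

A *homological unit* of $\mathcal T$ is a graded algebra which is maximal for the following property: it maps naturally to every algebra $\mathrm{Ext}^\bullet(F,F)$, and a natural trace splits this map when $F$ has non-zero rank.

The category $\mathcal T$ is *compact hyper-Kähler of dimension $2n$* if its Serre functor is $[2n]$ and its unique homological unit is $\mathbb C[t]/(t^{n+1})$, with $\deg t=2$. The finiteness conditions also required in [Abu15] hold for every admissible subcategory of $\mathrm D^b(X)$ [Orl16].

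### 2.2 A criterion

We recall Abuaf's criterion with its proof.

**Lemma 2.2.1.** *If $\dim Z=2n$, $\omega_Z\simeq\mathcal O_Z$ and $H^\bullet(\mathcal O_Z)=\mathbb C[t]/(t^{n+1})$ with $\deg t=2$, then every strongly crepant resolution $\mathcal T$ of $Z$ is compact hyper-Kähler.*

*Proof.* ▶ By (1) and Serre duality on $Z$, the Serre functor is $[2n]$. The algebra $H^\bullet(\mathcal O_X)=H^\bullet(\mathcal O_Z)$ acts on every object, and the usual trace splits this action in non-zero rank. Any other algebra with this property embeds in $\mathrm{Ext}^\bullet(\mathcal O_X,\mathcal O_X)$, because $\mathcal O_X\in\mathcal T$. ◀

## 3 The non-commutative Prymian

### 3.1 The variety and its cohomology

Let $q$ and $g$ be general forms of degrees 2 and 4 in $x=(x_0,x_1,x_2)$. Consider the K3 surface
$$S=\{w^4-2q(x)w^2+g(x)=0\}\subset\mathbb P^3,$$
with hyperplane class $H$ and involution $\tau:w\mapsto -w$. The quotient map $\rho:S\to T$ is the general double cover of a del Pezzo surface of degree 2 branched along a curve in $|-2K_T|$. For a line $\ell\subset\mathbb P^2$, let $C_\ell\in|H|$ be its preimage in $S$.

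Let $\mathcal M^{2m}$ be the moduli space of $H$-semistable sheaves with Mukai vector $(0,H,2m-2)$. The Prymian $\mathcal P^{2m}\subset\mathcal M^{2m}$ is the closure of the set of line bundles $L$ on smooth curves $C_\ell$ such that $L\otimes\tau^*L\simeq\mathcal O(mH)$. We use the following facts from [MT07].

* All curves in $|H|$ are reduced. The reducible ones are unions of two $\tau$-invariant irreducible conics. In particular, $S$ contains no line.
* $\mathcal P^{2m}$ is an irreducible projective fourfold with 28 singular points, each of type $\mathbb C^4/\pm1$. Its smooth locus carries a symplectic form $\sigma$, which spans $H^{2,0}(\mathcal P^{2m})$.

The next statement is proved in the appendix.

**Proposition 3.1.1.** *The non-zero Betti numbers of $\mathcal P^{2m}$ are $b_0=b_8=1$, $b_2=b_6=16$ and $b_4=178$.*

Write $\mathcal P=\mathcal P^{2m}$ and $V_k=\bigoplus_{p-q=k}H^{p,q}$. Since $\mathcal P$ has quotient singularities, it has a Hodge decomposition with $H^{p,q}=H^q(\Omega^{[p]})$, where $\Omega^{[p]}$ is the sheaf of reflexive $p$-forms [Ste77]. Wedge product with $\sigma$ identifies $\Omega^{[1]}$ with $\Omega^{[3]}$, so
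$$\dim V_2=2h^{2,0}+h^{3,1}=2h^{2,0}+h^{1,1}=b_2.\tag{2}$$
The same formula holds on any smooth projective symplectic fourfold.

Let $r:X\to\mathcal P$ be the blow-up of the singular points, with exceptional divisor $E=\sum E_i$. We have $E_i\simeq\mathbb P^3$ and $\mathcal O(E)|_{E_i}=\mathcal O(-2)$, so adjunction gives $\omega_X=\mathcal O(E)$. Each $E_i$ adds three classes to the cohomology, of types $(1,1)$, $(2,2)$ and $(3,3)$. Hence $X$ has no odd cohomology, its total Betti number is $212+84=296$, and
$$\dim V_{\pm4}(X)=1,\qquad \dim V_{\pm2}(X)=16,\qquad \dim V_0(X)=262.\tag{3}$$
Moreover $H^\bullet(\mathcal O_X)=H^\bullet(\mathcal O_{\mathcal P})$ has basis $1,\bar\sigma,\bar\sigma^2$, so it is $\mathbb C[t]/(t^3)$.

### 3.2 The resolution and its Hochschild numbers

Following [Kuz08], put
$$\mathcal A=\{F\in \mathrm D^b(X)\ :\ F|_{E_i}\in\langle\mathcal O,\mathcal O(1)\rangle\ \text{for all } i\}.$$

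*Proof of assertions 1 and 2.* ▶ The groups $\mathrm{Ext}^\bullet(\mathcal O_{E_i}(a),\mathcal O_{E_i}(b))$ are computed from the cohomology of $\mathcal O(b-a)$ and $\mathcal O(b-a-2)$ on $\mathbb P^3$. It follows that $(\mathcal O_{E_i},\mathcal O_{E_i}(1))$ is an exceptional pair. Furthermore,
$$\mathrm{RHom}_X(\mathcal O_{E_i}(k),F)=\mathrm{RHom}_{E_i}(\mathcal O(k+2),F|_{E_i})[-1].\tag{4}$$
Since $\mathrm D^b(\mathbb P^3)=\langle\mathcal O,\dots,\mathcal O(3)\rangle$, the category $\mathcal A$ is the right orthogonal of these 56 exceptional objects. In particular, it is admissible.

Clearly $\mathcal A$ contains $r^*\mathrm{Perf}(\mathcal P)$ and is stable under tensor product with it. Let $F,G\in\mathcal A$ and $K=\mathcal Hom(G,F)$. The complex $K|_{E_i}(-2)$ is built from $\mathcal O(-3)$, $\mathcal O(-2)$ and $\mathcal O(-1)$, so its hypercohomology vanishes. Therefore $r_*K\simeq r_*(K\otimes\mathcal O(E))$, which is (1) by Grothendieck duality. Lemma 2.2.1 now gives assertion 1.

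Hochschild homology is additive in semi-orthogonal decompositions [Kuz09], and that of $X$ is given by (3) through the Hochschild–Kostant–Rosenberg isomorphism. So $\mathrm{HH}_\bullet(\mathcal A)$ has dimensions $1,\,16,\,262-56,\,16,\,1$ in degrees $-4,-2,0,2,4$. As $\mathcal A$ is Calabi–Yau of dimension 4, we have $\mathrm{HH}^k(\mathcal A)\simeq\mathrm{HH}_{k-4}(\mathcal A)$ [Kuz19, §5]. This is assertion 2. ◀

### 3.3 Deformations

As in [Abu15], a *smooth deformation* of $\mathcal A$ consists of:

* a smooth projective morphism $\mathcal X\to B$ onto a smooth connected variety, with fibre $X_0=X$;
* a $B$-linear decomposition $\mathrm D^b(\mathcal X)=\langle\mathcal D,{}^\perp\mathcal D\rangle$, with $\mathcal D$ admissible, such that the kernel $\mathcal E\in\mathrm D^b(\mathcal X\times_B\mathcal X)$ of the projection to $\mathcal D$ restricts over $0$ to the kernel of the projection to $\mathcal A$.

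By base change [Kuz11], each $\mathcal E_b$ is the kernel of the projection onto an admissible subcategory $\mathcal D_b\subset\mathrm D^b(X_b)$. These subcategories are the *fibres* of the deformation.

We recall the standard action of kernels on cohomology [Cal05]. A kernel $K$ on a product $Z\times Z'$ of smooth projective varieties acts by
$$u\mapsto p_{Z'*}\big(p_Z^*(u\cdot\mathrm{td}_Z)\cdot\mathrm{ch}\,K\big).$$
This action respects composition, complex conjugation and the spaces $V_k$. On even cohomology, the Euler form is
$$\chi(u,v)=\int_Z u^\vee\, v\;\mathrm{td}_Z,\qquad u^\vee=(-1)^ju\ \text{ for } u\in H^{2j}(Z).$$
By the projection formula, adjoint kernels act by adjoint maps. Fully faithful functors therefore act by isometric embeddings.

Let $W_b\subset H^\bullet(X_b,\mathbb C)$ be the image of the idempotent $e_b$ induced by $\mathcal E_b$.

**Lemma 3.3.1.** *For every $b\in B$, the space $W_b$ contains $V_k(X_b)$ for all $k\ne0$, and $\chi$ is symmetric on $W_b$.*

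*Proof.* ▶ The class $\mathrm{ch}\,\mathcal E$ and the relative Todd class are defined on the whole family. So $e_b$ and $\chi$ are invariant under parallel transport. Also, the rank of the idempotent $e_b$ on the continuous subbundle $V_k(X_b)$ is constant. It is thus enough to treat $b=0$.

The kernel of $e_0$ is spanned by the Chern characters of the 56 exceptional objects, so it lies in $V_0$. This gives the first claim.

The space $W_0$ is the right orthogonal of these Chern characters. By the cohomological form of (4), its elements restrict on $E_i$ to combinations of $1$ and $e^h$, where $h$ is the hyperplane class. Since $\mathrm{td}_X^\vee=e^{E}\,\mathrm{td}_X$, for $u,v\in W_0$ we get
$$\chi(u,v)-\chi(v,u)=\chi\big(v,u(e^E-1)\big)=\sum_i\chi_{E_i}\big(v|_{E_i},\,e^{-2h}u|_{E_i}\big)=0,$$
again because $\mathcal O(-3)$, $\mathcal O(-2)$ and $\mathcal O(-1)$ have no cohomology. ◀

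*Proof of assertion 3.* ▶ Suppose that $\mathcal D_b\simeq\mathrm D^b(Y)$ for a projective variety $Y$. Then $\mathrm{Ext}^\bullet(\mathcal O_y,\mathcal O_y)$ is finite-dimensional for all $y\in Y$, so $Y$ is smooth. The embedding $\mathrm D^b(Y)\hookrightarrow\mathrm D^b(X_b)$ is given by a kernel [Orl97], whose convolution with its left adjoint is the projection kernel $\mathcal E_b$. We obtain an isometry
$$H^\bullet(Y,\mathbb C)\simeq W_b$$
compatible with conjugation and with the $V_k$. Hodge numbers are constant in the family $X_b$. So (3) and Lemma 3.3.1 show that $Y$ has no odd cohomology, that $\dim V_4(Y)=1$, and that $V_2(Y)\simeq V_2(X_b)$ has dimension 16.

*The canonical bundle of $Y$ is trivial.* A fully faithful functor between derived categories of smooth projective varieties cannot lower the dimension [Ola21]. Thus $\dim Y\le4$. Since $\dim V_4(Y)=1$, we get $\dim Y=4$ and $h^0(\omega_Y)=1$. For every $\gamma\in H^6(Y)$, symmetry of $\chi$ gives
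$$0=\chi(1,\gamma)-\chi(\gamma,1)=\int_Yc_1(Y)\,\gamma.$$
So $K_Y$ is effective and numerically trivial, hence zero.

*There is a non-zero 2-form on $Y$.* We have $h^{4,2}(X_b)=h^{0,2}(X)=1$. A non-zero class $u\in H^{4,2}(X_b)$ satisfies $\chi(u,\bar u)=0$, because $u\bar u$ has degree 12. Hence $V_2(Y)$ also contains a non-zero class $u'$ with $\chi(u',\bar u')=0$.

If $h^{2,0}(Y)=0$, then $H^{4,2}(Y)=0$, so $V_2(Y)=H^{3,1}(Y)$ consists of primitive classes. The Hodge–Riemann relations then give $\chi(u',\bar u')=\int_Y u'\bar u'\ne0$, which is absurd. Therefore
$$\chi(\mathcal O_Y)=2+h^{2,0}(Y)\ge3.$$

*Conclusion.* By the Beauville–Bogomolov theorem [Bea83a], some étale cover of $Y$, of degree $d$, is a product of tori, strict Calabi–Yau manifolds and hyper-Kähler manifolds. The holomorphic Euler characteristic of such a fourfold is 4 for a product of two K3 surfaces, 3 for a hyper-Kähler fourfold, and at most 2 otherwise. Here it is at least $3d$. So $d=1$, and $Y$ is of one of the first two kinds.

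In both cases $Y$ is symplectic, and (2) gives $b_2(Y)=16$. But a product of two K3 surfaces has $b_2=44$, and a hyper-Kähler fourfold has $b_2\le8$ or $b_2=23$ by Guan's theorem [Gua01]. This is a contradiction. ◀

## Appendix A. Betti numbers of the Prymians

We compute the Betti numbers of $\mathcal P^4$ on a birational model, and then show that they do not depend on $m$.

### A.1 A birational model

Consider the quartic $S'=\{(v^2-q(x))^2=g(x)\}\subset\mathbb P^3$. It is obtained from $S$ by the involution $(q,g)\mapsto(q,q^2-g)$ of the parameter space, so it is smooth and contains no line. Taking the residual intersection with a secant line is therefore a regular involution of $S'^{[2]}$ [Bea83b, §6]. Let $\iota$ be its composition with the commuting involution induced by $v\mapsto-v$.

A model of the following kind is stated in [MT07, §5], with $S$ in place of $S'$. We do not use that statement. Our map comes from the bigonal construction of Pantazis [Pan86], which Menet [Men14] applied to these surfaces.

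**Lemma A.1.1.** *The involution $\iota$ is symplectic, and $S'^{[2]}/\iota$ is birational to $\mathcal P^4$.*

*Proof.* ▶ Put $f_\pm=w^2\pm\sqrt2\,vw+v^2-q$, so that
$$f_+f_-=w^4-2qw^2+(v^2-q)^2.\tag{5}$$
For a general point $y=(x,v)$ of $S'$, the equation $f_-=0$ selects two of the four points of $S$ over $x$. Call their sum $D_y$. It determines $y$, and $D_y+\tau D_y$ is the whole fibre.

A general $\xi=\{y_1,y_2\}\in S'^{[2]}$ projects to two points of $\mathbb P^2$, which span a line $\ell$. The divisor $D_\xi=D_{y_1}+D_{y_2}$ on the smooth plane quartic $C_\ell$ satisfies $D_\xi+\tau D_\xi\sim2H$. So $\psi(\xi)=\mathcal O_{C_\ell}(D_\xi)$ defines a rational map $S'^{[2]}\dashrightarrow\mathcal P^4$. Let us find its fibre through $\xi$.

The secant line of $\xi$ is the graph of a linear form $v=v(x)$ on $\ell$, which we substitute into $f_\pm$. On $\ell$ we have $(v^2-q)^2-g=ac$, where the binary quadrics $a$ and $c$ cut out $\xi$ and the residual pair. By (5), $f_+f_-=ac$ on $C_\ell$, and
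$$\operatorname{div}(a)=D_\xi+\tau D_\xi,\qquad \operatorname{div}(f_+)=\tau D_\xi+D_{\iota\xi}.$$
Hence $D_{\iota\xi}\sim D_\xi$. The four points of $D_\xi$ are not collinear, so $|D_\xi|$ is a pencil. Its members are the divisors $D=D_\xi+\operatorname{div}(\lambda+\mu f_+/a)$, and $D+\tau D$ is cut out by the conic
$$\lambda^2a+\lambda\mu(f_++f_-)+\mu^2c.$$
If $D=D_\eta$ for some $\eta$, this conic does not involve $w$. The coefficient of $w^2$ is $2\lambda\mu$, so $\lambda\mu=0$ and $\eta\in\{\xi,\iota\xi\}$.

The general fibres of $\psi$ are thus the orbits of $\iota$. Both varieties have dimension 4, so $\psi$ induces a birational map. Finally, $\psi^*\sigma$ is a non-zero $\iota$-invariant holomorphic 2-form. ◀

*Proof of Proposition 3.1.1 for $\mathcal P^4$.* ▶ Put $M=S'^{[2]}$. It has no odd cohomology, $b_2(M)=23$, and $H^4(M,\mathbb Q)=\mathrm{Sym}^2H^2(M,\mathbb Q)$. A symplectic involution of $M$ fixes exactly 28 isolated points and one K3 surface $\Sigma$, and its invariant subspace in $H^2$ has dimension 15 ([Cam12, Theorem 5] and [Mon12, Theorem 4.1]).

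Birational projective varieties with quotient singularities and trivial canonical bundle have the same orbifold cohomology [Yas04, Theorem 1.5]. For both $\mathcal P^4$ and $M/\iota$, the isolated singular points contribute $\mathbb Q^{28}$ in degree 4. Cancelling this contribution leaves
$$b_j(\mathcal P^4)=\dim H^j(M,\mathbb Q)^\iota+b_{j-2}(\Sigma).$$
So the odd Betti numbers vanish, $b_2=b_6=15+1$, and
$$b_4=\binom{16}2+\binom92+22=178.\qquad ◀$$

These values agree with those of Menet used in [Abu15].

### A.2 Independence of the degree

The next lemma completes the proof of Proposition 3.1.1. It is an instance of the familiar principle that a Tate–Shafarevich twist coming from the Lie algebra does not change the topology (compare [Mar14, Bai26]).

**Lemma A.2.1.** *The spaces $\mathcal P^{2m}$ and $\mathcal P^{2m+2}$ are homeomorphic.*

*Proof.* ▶ We construct a continuous family of line bundles $N_\ell$ on the curves $C_\ell$ with $N_\ell\otimes\tau^*N_\ell\simeq\mathcal O(H)$.

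The fixed curve of $\tau$ is connected. So a $\tau$-invariant line bundle on $S$ can be linearized with trivial action along this curve, and then descends to $T$. Hence $\rho^*$ embeds $H^2(T,\mathbb Z)$ primitively in $H^2(S,\mathbb Z)$, and dually $\rho_*$ is surjective. Choose $\nu\in H^2(S,\mathbb Z)$ with $\rho_*\nu=-K_T$. Then $\nu+\tau^*\nu=H$.

Let $N$ be a $C^\infty$ line bundle of class $\nu$. Choose a $\bar\partial$-operator $\delta$ on $N$ whose curvature $\theta=\delta^2$ is a constant multiple of the conjugate of the symplectic form of $S$. This is possible because that form spans $H^{0,2}(S)$. Since $\tau^*\theta=-\theta$, the induced operator on $N\otimes\tau^*N$ is integrable, and it defines $\mathcal O_S(H)$.

Let $\mathcal C\to\Pi$ be the family of the curves $C_\ell$ over the dual plane. Its total space is smooth, being a $\mathbb P^1$-bundle over $S$. Cover $\Pi$ by finitely many balls $U_j$, with a subordinate partition of unity $\varphi_j$. The fibres are curves and $U_j$ is Stein, so $H^2(\mathcal C_{U_j},\mathcal O)=0$. Thus $\theta=\bar\partial\alpha_j$ on $\mathcal C_{U_j}$, and we may assume $\tau^*\alpha_j=-\alpha_j$.

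For fixed $\ell$, the operator $\delta-\sum\varphi_j(\ell)\alpha_j$ is integrable near $C_\ell$. Let $N_\ell$ be the resulting holomorphic line bundle on $C_\ell$. The $\alpha_j$ are anti-invariant, so $N_\ell\otimes\tau^*N_\ell\simeq\mathcal O(H)$.

Every component $\Gamma$ of $C_\ell$ is $\tau$-invariant, so $\deg N_\ell|_\Gamma=\frac12H\cdot\Gamma$. Tensoring with $N_\ell$ therefore shifts all slopes by $\frac12$, and defines a bijection
$$\mathcal M^{2m}|_\Pi\longrightarrow\mathcal M^{2m+2}|_\Pi.$$
This bijection is continuous. Indeed, locally on $\Pi$, the operators $\delta-\sum z_j\alpha_j$ with $z_j\in\mathbb C$ and $\sum z_j=1$ define a family of line bundles holomorphic in $(\ell,z)$. Tensoring with this family is a holomorphic map, and ours is obtained by substituting $z_j=\varphi_j(\ell)$. The same argument applies to the inverse.

Finally, the homeomorphism takes the condition $L\otimes\tau^*L\simeq\mathcal O(mH)$ to the same condition for $m+1$. Taking closures gives the lemma. ◀
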